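\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\operatorname E}
\newcommand{\Hs}{\mathbb H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title{Necessary and sufficient conditions for functional central limit theorems with operator self-similar limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the linear process $X_k=\sum_{j\ge0}(j+1)^{-D}\varepsilon_{k-j}$ in a separable Hilbert space, with independent, identically distributed, centred and square-integrable innovations. For an arbitrary bounded operator $D$ and $H=\frac32I-D$, we find necessary and sufficient conditions for the functional central limit theorem with normalization $n^{-H}$. There are three conditions, and none can be omitted. Every limit is an operator fractional Brownian motion plus an independent Wiener process. For normal $D$ the criterion reduces to one explicit integral, so the moments of order $p>2$ in earlier theorems are not needed. For real multiplication operators we also give a normalization under which convergence holds whenever the process exists.
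\end{abstract}

\section{Introduction}

Since the work of Lamperti~\cite{La}, self-similar processes have been understood as the limits of rescaled partial sums. If the summands are vectors whose components have different memory, a scalar normalization retains only the strongest components, and it is natural to normalize by operators. A process $\xi$ with values in a separable Hilbert space $\Hs$ is \emph{operator self-similar} with exponent $H$ if $\{\xi(at)\}_{t\ge0}$ and $\{a^H\xi(t)\}_{t\ge0}$ have the same finite-dimensional distributions for every $a>0$. See Laha and Rohatgi~\cite{LR} for finite dimensions and Matache and Matache~\cite{MM} for Banach spaces.

Such limits arise from the linear process
\begin{equation}\label{eq:X}
X_k=\sum_{j=0}^\infty(j+1)^{-D}\varepsilon_{k-j},
\end{equation}
where $D$ is an operator on $\Hs$ and the $\varepsilon_k$ are independent and identically distributed with $\E\varepsilon_0=0$ and $\E\|\varepsilon_0\|^2<\infty$. Let $\zeta_n$ be the polygonal function on $[0,1]$ with vertices $(k/n,X_1+\dots+X_k)$, $0\le k\le n$, and put $H=\frac32I-D$. The question is when $n^{-H}\zeta_n$ converges in distribution in $C([0,1];\Hs)$.

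Ra\v ckauskas and Suquet~\cite{RS} treated a self-adjoint exponent that commutes with the covariance of $\varepsilon_0$. Characiejus and Ra\v ckauskas~\cite[Theorem~1]{CR} removed the commutation when $D$ is multiplication by a function $d$ with values in $(1/2,1)$ on $L_2(\mu)=L_2(\mathbb S,\mathcal S,\mu)$. With $\sigma^2(s)=\E|\varepsilon_0(s)|^2$, they proved convergence if
\begin{equation}\label{eq:old}
\E\Bigl[\int\frac{\varepsilon_0^2}{(1-d)^2}\dd\mu\Bigr]^{p/2}<\infty,\qquad
\int\frac{\sigma^2}{(1-d)(2d-1)}\dd\mu<\infty,
\end{equation}
where $p>2$, or $p=2$ and $\operatorname{ess\,sup}d<1$. They treated $d=1$ separately, again with $p>2$. D\"uker~\cite{Du} extended the first result to normal operators, with $\re d$ in place of $d$ and the same restriction on $p$. Later limit theorems for related nonlinear statistics use self-adjoint or diagonal memory operators~\cite{DZ,DRZ}.

We answer the question for every bounded $D$ (Theorem~\ref{thm:main}). Nothing is assumed about normality, the spectrum or higher moments. The criterion simplifies when $\sup_n\|n^{D-I}\|<\infty$ (Theorem~\ref{thm:bdd}). In particular, in the setting of \cite[Theorem~1]{CR}, condition \eqref{eq:old} with $p=2$ is necessary and sufficient. For real multiplication operators, Theorem~\ref{thm:all} covers the whole range $d>1/2$ with a single normalization.

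Two phenomena appear for non-normal $D$. The limit may contain a Wiener process that is independent of the scaling limit of the innovations. Also, the finite-dimensional distributions may converge while a single large innovation destroys tightness. The invariance principle is known to fail for certain scalar linear processes that satisfy the central limit theorem; see \cite[Proposition~32]{MPU}, which builds on an example of Wu and Woodroofe.

Several ingredients have classical models. Our decomposition of $\zeta_n$ is of the Beveridge--Nelson type~\cite{PS}. A weak tail condition is paired with the existence of a Gaussian limit in Pisier and Zinn~\cite{PZ}, and truncation at scale-dependent levels is familiar from empirical processes~\cite{AGOZ}. As in Wiener's Tauberian theory, one step uses the theorem of Hadamard and de la Vall\'ee Poussin that the Riemann zeta function $\zeta_{\mathrm R}$ has no zeros with $\re z\ge1$ \cite[Chapter~III]{Ti}.

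Section~\ref{sec:pre} contains the decomposition of $\zeta_n$ and the truncation estimates. The limit process is constructed in Section~\ref{sec:oss}. The theorems, their proofs and the examples are in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:pre}

\subsection{The process $\{X_k\}$}

The space $\Hs$ is real; a complex space is regarded as a real one. Except in Theorem~\ref{thm:all}, $D$ is bounded. We write $\varepsilon=\varepsilon_0$, $K=I-D$ and $x^T=\exp(T\log x)$, and $\xi\otimes\eta$ is the operator $h\mapsto\langle\eta,h\rangle\xi$. Constants $C$ may depend on $D$ and on the law of $\varepsilon$.

The terms of \eqref{eq:X} are orthogonal, and $\|a^{\pm D}\|\le C$ for $1\le a\le2$. Hence the series converges in mean square exactly when
\begin{equation}\label{eq:exist}
\int_1^\infty\E\|x^{-D}\varepsilon\|^2\dd x<\infty .
\end{equation}
We assume this throughout. Define
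\[
V(y)=\int_1^yx^{-K}\,\frac{\mathrm dx}x,\qquad V_y=V(y)\varepsilon\qquad(y>0),
\]
\[
N_y(v)=\|v\|+\sup_{1\le x\le y}\|V(x)v\|,\qquad M_y=N_y(\varepsilon)\qquad(y\ge1).
\]
For $a,y>0$ we have
\begin{equation}\label{eq:cocycle}
KV(y)=I-y^{-K},\qquad V(ay)=V(a)+a^{-K}V(y),
\end{equation}
and therefore
\begin{equation}\label{eq:double}
\|V(ay)v\|+\|(ay)^{-K}v\|\le C(\|v\|+\|V(y)v\|),\qquad \tfrac12\le a\le2 .
\end{equation}
Put $\hat V_n=V_n\one\{\|V_n\|\le\sqrt n\}$. The first two of our three conditions are the following.
\begin{itemize}
\item[(A)] $nP(M_n>\delta\sqrt n)\to0$ for every $\delta>0$.
\item[(B)] The operators $\E[(\hat V_n,\varepsilon)\otimes(\hat V_n,\varepsilon)]$ on $\Hs^2$ converge in trace norm to an operator $\Lambda$.
\end{itemize}

\subsection{Random polygonal functions $\{\zeta_n\}$}

Let $A_m=\sum_{k=1}^mk^{-D}$ and $L_n=n^{-K}A_n$. For $x>0$ put
\[
f_n(x)=n^{-K}(A_{\lceil nx\rceil}-A_n),\qquad g(x)=\int_1^xy^{-D}\dd y=-V(1/x),
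\]
and let $f_n=g=0$ on $(-\infty,0]$. Write $g_1=g\one_{(0,1]}$. Let $W_n(t)=\sqrt n\int_0^t\varepsilon_{\lceil nu\rceil}\dd u$, $t\in\mathbb R$, be the polygonal random walk. Collecting the coefficient of each $\varepsilon_j$ gives
\begin{equation}\label{eq:dec}
\begin{split}
n^{-H}\zeta_n(t)&=L_nW_n(t)+\int[f_n(t-u)-f_n(-u)]\dd W_n(u)\\
&=L_nW_n(t)+U_n(t)-U_n(0)+R_n(t).
\end{split}
\end{equation}
Here $U_n(t)=\int_{t-1}^tf_n(t-u)\dd W_n(u)$, and $R_n$ is the normalized polygonal function of the sequence $\sum_{i>n}i^{-D}\varepsilon_{k-i+1}$. By \eqref{eq:exist}, between vertices,
\begin{equation}\label{eq:R}
\E\|R_n'(t)\|^2=\frac1n\sum_{i>n}\E\|(i/n)^{-D}\varepsilon\|^2\le C .
\end{equation}
For an operator-valued function $k$ put $[k]^2=\int\E\|k(u)\varepsilon\|^2\dd u$. Jensen's inequality on each interval $((j-1)/n,j/n]$ gives
\begin{equation}\label{eq:iso}
\E\Bigl\|\int k\dd W_n\Bigr\|^2\le[k]^2 .
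\end{equation}

We shall use the entire functions
\[
\psi(z)=(z-1)\zeta_{\mathrm R}(z),\qquad\gamma(z)=\zeta_{\mathrm R}(z)-\frac1{z-1}.
\]
Their Taylor coefficients at $0$ are real, and $\psi(D)+\gamma(D)K=I$.

\begin{lemma}\label{lem:kernel}
\textup{(a)} $\|L_n-\psi(D)V(n)-\gamma(D)\|\le C/n$.

\textup{(b)} $f_n\to g$ in operator norm, uniformly on compact subsets of $(0,\infty)$, and
\begin{equation}\label{eq:fg}
\|f_n(x)v-g(x)v\|\le\frac C{nx}(\|v\|+\|g(x)v\|),\qquad 1/n\le x\le1 .
\end{equation}

\textup{(c)} For $x\ge1$ and $0\le t\le1$, the vectors $[f_n(x+t)-f_n(x)]v$ and $[g(x+t)-g(x)]v$ have norm at most $C\|x^{-D}v\|$.
\end{lemma}

\begin{proof}
By the Euler--Maclaurin formula, the entire functions
\[
e_m(z)=m^z\Bigl(\sum_{k\le m}k^{-z}-\int_1^mx^{-z}\dd x-\gamma(z)\Bigr)
\]
are bounded on each disc, uniformly in $m$. So $\|e_m(D)\|\le C$ by Cauchy's estimates. Using $n^{-K}=I-KV(n)$, we obtain
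\[
n^{-K}A_m=\psi(D)V(n)+\gamma(D)+g(m/n)+m^{-1}e_m(D)(m/n)^K .
\]
The case $m=n$ is (a). Subtract it from the case $m=\lceil nx\rceil$ and use \eqref{eq:double} and $g'(x)=x^{-1}x^K$ to get (b). In (c), the increment of $f_n$ is a sum of at most $n$ terms $n^{-1}(k/n)^{-D}$ with $x\le k/n\le3x$, and the increment of $g$ is $\int_x^{x+t}y^{-D}\dd y$.
\end{proof}

\subsection{Truncation}

Put
\[
\rho_n=\sup_{y\ge n}\frac{M_y}{\sqrt y},\qquad\Omega_n=\{\rho_n\le1\},\qquad
|\xi|_y=\bigl(\E\min(\|\xi\|^2,y)\bigr)^{1/2},\qquad\varphi(y)=|V_y|_y .
\]
The functional $|\cdot|_y$ is subadditive, and $|T\xi|_y\le\max(1,\|T\|)|\xi|_y$ for a bounded operator $T$.

\begin{lemma}\label{lem:tail}
Suppose that \textup{(A)} holds.

\textup{(a)} $n\E[\rho_n;\rho_n>\delta]\to0$ for every $\delta>0$. In particular $nP(\Omega_n^c)\to0$.

\textup{(b)} $|V_x|_y^2\le\varphi(x)^2+\beta(x)\log(y/x)$ for $1\le x\le y$, where $\beta$ is bounded and vanishes at infinity.

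\textup{(c)} If \textup{(B)} also holds, then $\varphi$ is bounded and $nP(\rho_n>\lambda)\le C\lambda^{-2}\log(2/\lambda)$ for $0<\lambda\le1$.
\end{lemma}

\begin{proof}
Let $p(y,\lambda)=yP(M_y>\lambda\sqrt y)$. Since $M_y$ is nondecreasing, $p(y,\lambda)\to0$ as $y\to\infty$, and $p(y,\lambda)\le\lambda^{-2}p(\lambda^2y,1)\le C\lambda^{-2}$ for $\lambda\ge1$. Splitting $[n,\infty)$ dyadically, we get
\begin{equation}\label{eq:rho}
nP(\rho_n>\lambda)\le\sum_{i\ge1}2^{-i}p(2^in,\lambda/2)\le\sup_{y\ge n}p(y,\lambda/2).
\end{equation}
Integration in $\lambda$ and dominated convergence give (a). For (b), take $\beta(x)=\sup_{y\ge x}p(y,1)$ and note that $|V_x|_y^2-\varphi(x)^2\le\int_x^yP(M_u>\sqrt u)\dd u$.

Under (B), $\varphi(n)^2=\E\|\hat V_n\|^2+nP(\|V_n\|>\sqrt n)$ is bounded, and \eqref{eq:double} extends the bound to real arguments. Let $\lambda\le1$ and $\theta=\lambda\sqrt y$. If $\theta\le1$, then $p(y,\lambda)\le y\le\lambda^{-2}$. Otherwise \eqref{eq:double} gives
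\[
M_y\le M_{\theta^2}+C\bigl(\|\varepsilon\|+\max_x\|V_x\|\bigr),
\]
where $x$ runs through the $O(\log(2/\lambda))$ points $2^i\theta^2\le y$, $i\ge0$. For fixed $c\in(0,1)$, each of $M_{\theta^2}$, $\|\varepsilon\|$ and $\|V_x\|$ exceeds $c\theta$ with probability $O(\theta^{-2})$. For $V_x$ this holds because $x\ge\theta^2$ and $\varphi$ is bounded. Thus $p(y,\lambda)\le C\lambda^{-2}\log(2/\lambda)$, and \eqref{eq:rho} gives (c).
\end{proof}

Let $\Lambda_n$ and $\Theta_n$ be the operators $\E\,\xi\otimes\xi$ for $\xi=(V_n,\varepsilon)\one_{\Omega_n}$ and $\xi=(L_n\varepsilon,\varepsilon)\one_{\Omega_n}$ respectively. The map $\xi\mapsto\E\,\xi\otimes\xi$ is Lipschitz from bounded subsets of $L_2(P)$ to the trace class. Since $\|\hat V_n-V_n\one_{\Omega_n}\|^2\le n\one_{\Omega_n^c}$, condition (B) is equivalent under (A) to $\Lambda_n\to\Lambda$.

\begin{lemma}\label{lem:zeta}
Suppose that \textup{(A)} holds. Then \textup{(B)} holds if and only if $\Theta_n$ converges in trace norm.
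\end{lemma}

\begin{proof}
If $\Lambda_n$ converges, so does $\Theta_n$, by Lemma~\ref{lem:kernel}(a). Conversely, let $\Theta_n$ converge. Then $|L_n\varepsilon|_n$ is bounded, so $\sup_{y\ge1}|\psi(D)V_y|_y<\infty$ by Lemma~\ref{lem:kernel}(a) and \eqref{eq:cocycle}.

Let $z_1,\dots,z_q$ be the zeros of $\psi$ in $|z|\le\|D\|$, with multiplicities. All have real part less than $1$. For $a>1$ write
\[
\prod_{i=1}^q(1-a^{z_i-z})=1-\sum_{l=1}^qc_la^{l(1-z)} .
\]
The $c_l$ are real and tend to $0$ as $a\to\infty$. Given $0<\eta\le1/2$, fix $a$ with $\sum|c_l|\le\eta$. The product divided by $\psi$ is holomorphic near the closed disc and real on the real axis. Hence $I=T\psi(D)+\sum_lc_la^{lK}$ for a bounded operator $T$. Applying this to $V_y$ and using \eqref{eq:cocycle}, we find
\begin{equation}\label{eq:bezout}
V_y=T\psi(D)V_y+T'\varepsilon+\sum_{l=1}^qc_lV_{y/a^l},\qquad T'=-\sum_{l=1}^qc_lV(a^{-l}).
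\end{equation}
Since $|c\xi|_y=|c|\,|\xi|_{y/c^2}$ for $c\ne0$, Lemma~\ref{lem:tail}(b) gives
\[
\varphi(y)\le C_a+\sum_l|c_l|\,\varphi(y/a^l),\qquad y\ge a^q .
\]
As $\varphi$ is locally bounded and $\eta\le1/2$, it is bounded.

Lemma~\ref{lem:tail}(b) also gives $\E[\|V_{n/a^l}\|^2;\Omega_n]\le\sup\varphi^2+o(1)$. By \eqref{eq:bezout} and Lemma~\ref{lem:kernel}(a), the pair $(V_n,\varepsilon)\one_{\Omega_n}$ is therefore within $\eta\sup\varphi+o(1)$, in $L_2(P)$, of a fixed bounded linear image of $(L_n\varepsilon,\varepsilon)\one_{\Omega_n}$. So $\Lambda_n$ is eventually within $C\eta$ of a convergent sequence, with $C$ independent of $\eta$. Thus $\Lambda_n$ is a Cauchy sequence.
\end{proof}

\section{Operator self-similar process}\label{sec:oss}

Let $W$ be a two-sided Wiener process such that $W(1)$ has the covariance of $\varepsilon$. If $[k]<\infty$, the integral $\int k\dd W$ exists and has second moment $[k]^2$. Our third condition involves only $D$ and the covariance of $\varepsilon$.
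\begin{itemize}
\item[(C)] $[g_1]^2=\int_0^1\E\|V_{1/x}\|^2\dd x<\infty$, and the stationary Gaussian process
\[
U(t)=\int_{t-1}^tg(t-u)\dd W(u)
\]
has a continuous version.
\end{itemize}
If $[g_1]<\infty$, then by \eqref{eq:exist} and Lemma~\ref{lem:kernel}(c) we can define
\[
J(t)=\int[g(t-u)-g(-u)]\dd W(u)=U(t)-U(0)+R(t).
\]
The process $R$ corresponds to the kernel $g\one_{(1,\infty)}$, and \eqref{eq:exist} gives $\E\|R(t)-R(s)\|^2\le C|t-s|^2$. So $J$ has a continuous version if and only if $U$ has one.

\begin{prp}\label{prp:C}
Condition \textup{(C)} holds if the spectrum of $D$ lies in $\{\re z<3/2\}$. It follows from \textup{(A)} and \textup{(B)} if $\E\|\varepsilon\|^p<\infty$ for some $p>2$.
\end{prp}

\begin{proof}
In both cases $\E\|V_y\|^2\le Cy^{1-c}$ for $y\ge1$ and some $c\in(0,1)$. In the first case this follows from the spectral radius formula. In the second, $\|V(y)\|\le y^{\|K\|+1}$, so for a large fixed $m$ Lemma~\ref{lem:tail} gives
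\[
\E\|V_y\|^2\le|V_y|_{y^m}^2+y^{-m(p-2)/2}\E\|V_y\|^p\le C(1+\log y).
\]
By \eqref{eq:double}, $\E\|g'(x)\varepsilon\|^2\le Cx^{c-3}$ on $(0,1]$. Hence, for $0<h<1/2$,
\[
\E\|U(t+h)-U(t)\|^2\le C\int_0^{2h}x^{c-1}\dd x+Ch^2\int_h^1x^{c-3}\dd x\le Ch^c .
\]
Kolmogorov's criterion applies because Gaussian moments are equivalent \cite[Corollary~3.2]{LT}.
\end{proof}

Suppose now that (A), (B) and (C) hold. Let $(\mathcal V,W)$ be a two-sided Wiener process in $\Hs^2$ whose value $(\mathsf v,\mathsf w)$ at time $1$ has covariance $\Lambda$. The limit process is
\begin{equation}\label{eq:G}
\mathcal G=\psi(D)\mathcal V+\gamma(D)W+J .
\end{equation}
Put $\mathsf y=\E[\mathsf v\mid\mathsf w]$ and $\mathsf z=\mathsf v-\mathsf y$. Let $x_+^K$ mean $x^K$ for $x>0$ and $0$ for $x\le0$.

\begin{prp}\label{prp:G}
We have $K\mathsf y=\mathsf w$, and $a^K\mathsf z$ has the law of $\mathsf z$ for every $a>0$. The process $\mathcal G$ has the law of
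\begin{equation}\label{eq:G2}
\int[(t-u)_+^K-(-u)_+^K]\dd\mathcal Y(u)+\psi(D)\mathcal Z(t),
\end{equation}
where $\mathcal Y$ and $\mathcal Z$ are independent Wiener processes with the covariances of $\mathsf y$ and $\mathsf z$. It is operator self-similar with exponent $H$.
\end{prp}

\begin{proof}
Let $a>1$ and $m=\lceil an\rceil$. Then $V_m=V(m/n)\varepsilon+(m/n)^{-K}V_n$. Also $\Omega_n\subset\Omega_m$, and $\E[M_m^2;\Omega_m\setminus\Omega_n]\le mP(\Omega_n^c)\to0$. Passing to the limit in $\Lambda_m$ shows that $(\mathsf v,\mathsf w)$ has the law of $(V(a)\mathsf w+a^{-K}\mathsf v,\mathsf w)$.

The joint law determines the conditional expectation and the law of the residual. Hence $\mathsf y=V(a)\mathsf w+a^{-K}\mathsf y$, and $a^{-K}\mathsf z$ has the law of $\mathsf z$. Differentiation at $a=1$ gives $K\mathsf y=\mathsf w$. So $(\mathcal V,W)$ has the law of $(\mathcal Y+\mathcal Z,K\mathcal Y)$. Substitute this in \eqref{eq:G} and use $\psi(D)+\gamma(D)K=I$ and $g(x)K=x^K-I$, $x>0$, to get \eqref{eq:G2}. Each term of \eqref{eq:G2} is self-similar with exponent $K+\frac12I=H$, by Brownian scaling and the invariance of the law of $\mathsf z$.
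\end{proof}

\section{Main results}\label{sec:main}

\subsection{Functional central limit theorem}

Recall that \eqref{eq:X} is assumed to converge in mean square.

\begin{thm}\label{thm:main}
Let $D$ be any bounded operator on $\Hs$. The sequence $n^{-H}\zeta_n$ converges in distribution in $C([0,1];\Hs)$ if and only if \textup{(A)}, \textup{(B)} and \textup{(C)} hold. The limit is then the process \eqref{eq:G2}.
\end{thm}

By Proposition~\ref{prp:C}, condition (C) may be omitted if $\|n^{-H}\|\to0$ or if $\varepsilon$ has a moment of order $p>2$.

\begin{thm}\label{thm:bdd}
If $\sup_{y\ge1}\|y^{D-I}\|<\infty$, the following are equivalent:
\begin{itemize}
\item[\textup{(i)}] $n^{-H}\zeta_n$ converges in distribution in $C([0,1];\Hs)$;
\item[\textup{(ii)}] $\varepsilon=(I-D)Y$ for a random element $Y$ with $\E\|Y\|^2<\infty$ and $\E\|n^{D-I}Y\|^2\to0$.
\end{itemize}
The limit is then \eqref{eq:G2}, where $\mathcal Z=0$ and $\mathcal Y(1)$ has the covariance of $Y$.
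\end{thm}

The hypothesis holds whenever $D+D^*\le2I$. It also holds if the spectrum of $D$ lies in the strip $1/2<\re z<1$. In that case \eqref{eq:exist} and (ii) are automatic, so convergence holds for all centred square-integrable innovations. The next statement covers all normal operators, by the spectral theorem.

\begin{cor*}
Let $D$ be multiplication by a bounded real or complex function $d$ on $L_2(\mu)$. Then $n^{-H}\zeta_n$ converges in distribution in $C([0,1];L_2(\mu))$ if and only if
\[
\re d<1\ \text{ a.e.\ on }\{\sigma>0\}\qquad\text{and}\qquad\int_{\{\sigma>0\}}\frac{\sigma^2}{|1-d|^2}\dd\mu<\infty .
\]
\end{cor*}

For real $d>1/2$, the series \eqref{eq:X} converges in mean square exactly when
\begin{equation}\label{eq:existd}
\int\frac{\sigma^2}{2d-1}\dd\mu<\infty
\end{equation}
\cite[Proposition~4]{CR}. So for $d\in(1/2,1)$ the exact condition is \eqref{eq:old} with $p=2$. With a different normalization, existence alone suffices.

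\begin{thm}\label{thm:all}
Let $D$ be multiplication by a measurable, possibly unbounded function $d>1/2$ on the separable real space $L_2(\mu)$, and let \eqref{eq:existd} hold. Put $w_n=\sqrt n\sum_{k=1}^nk^{-d}$ and $\alpha=\max(1-d,0)$. Then $\zeta_n/w_n$ converges in distribution in $L_2(\mu;C[0,1])$, and hence in $C([0,1];L_2(\mu))$, to
\[
\mathcal G^*(t)=\int[(t-u)_+^\alpha-(-u)_+^\alpha]\dd W(u).
\]
\end{thm}

For $d=1$ we have $w_n\sim\sqrt n\log n$ and $\mathcal G^*=W$, which is \cite[Theorem~2]{CR} with $p=2$.

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection*{Convergence of the finite-dimensional distributions}

\begin{lemma}\label{lem:donsker}
Suppose that \textup{(A)} holds and that $\Theta_n\to\Theta$ in trace norm along a subsequence. Along it, $(L_nW_n,W_n)$ converges in distribution, uniformly on compact intervals, to a Wiener process $(B,W)$ with covariance $\Theta$.
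\end{lemma}

\begin{proof}
By Lemma~\ref{lem:kernel}(a), the step $n^{-1/2}(L_n\varepsilon,\varepsilon)$ has norm at most $C\rho_n$. By Lemma~\ref{lem:tail}(a), restricting the steps to $\Omega_n$ and centring them changes the walk by $o(1)$ in expected supremum norm. The new steps satisfy Lindeberg's condition, again by Lemma~\ref{lem:tail}(a), and $n$ times their covariance tends to $\Theta$ in trace norm. The classical invariance principle applies to every finite-dimensional projection. Doob's inequality and the trace norm convergence make the complementary projections uniformly small.
\end{proof}

\begin{prp}\label{prp:fdd}
Suppose that $[g_1]<\infty$ and that the conclusion of Lemma~\ref{lem:donsker} holds along a subsequence. Along it, the finite-dimensional distributions of $n^{-H}\zeta_n$ converge to those of $B+J$.
\end{prp}

\begin{proof}
We first show that
\begin{equation}\label{eq:L2}
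[f_n\one_{(0,1]}-g_1]\to0 .
\end{equation}
The integral over $[1/n,1]$ tends to zero by \eqref{eq:fg} and dominated convergence. On $(0,1/n]$ the function $f_n$ is constant, and \eqref{eq:double} and \eqref{eq:fg} give
\[
\frac1n\E\|f_n(1/n)\varepsilon\|^2\le C\int_{1/(2n)}^{1/n}\E(\|\varepsilon\|^2+\|g(x)\varepsilon\|^2)\dd x\to0 .
\]
This proves \eqref{eq:L2}. Together with Lemma~\ref{lem:kernel}(b), (c) and \eqref{eq:exist}, it shows that for each $t$ the kernel $f_n(t-u)-f_n(-u)$ converges to $g(t-u)-g(-u)$ in the seminorm $[\cdot]$. In this seminorm the limit kernel can be approximated by operator-valued step functions with bounded support. Integrals of step functions against $W_n$ converge jointly with $L_nW_n$, by hypothesis. Now use \eqref{eq:dec} and \eqref{eq:iso}.
\end{proof}

Under (A), (B) and (C), Lemmas~\ref{lem:kernel}(a) and~\ref{lem:donsker} apply to the whole sequence, with $B=\psi(D)\mathcal V+\gamma(D)W$. So the finite-dimensional distributions converge to those of $\mathcal G$.

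\subsubsection*{Tightness}

We begin by comparing a sum of smooth random functions with a Gaussian process. Let $\mathcal H$ be the Sobolev space $W^{2,2}([0,1];\Hs)$, and let $\|\cdot\|_\infty$ be the supremum norm on $[0,1]$.

\begin{lemma}\label{lem:gauss}
Let $\xi$ be a finite sum of independent symmetric random elements $\xi_j$ of $\mathcal H$, and let $\kappa^2=\sum_j\E\|\xi_j\|_{\mathcal H}^4<\infty$. Let $Z$ be a centred Gaussian element of $C([0,1];\Hs)$ such that $\E\Phi(\xi)^2\le\E\Phi(Z)^2$ for all functionals $\Phi(f)=\sum_{i=1}^m\langle f(t_i),h_i\rangle$. Then, with an absolute constant $C$,
\[
\E\|\xi\|_\infty\le C(\E\|Z\|_\infty+\sqrt\kappa).
\]
\end{lemma}

\begin{proof}
Assume $\kappa>0$. On $\mathcal H$ put $\hat\Sigma=\sum_j\xi_j\otimes\xi_j$ and $\Sigma=\E\hat\Sigma$. Orthogonality in the Hilbert--Schmidt norm gives $\E\|\hat\Sigma-\Sigma\|^2\le\kappa^2$. Let $\Pi$ be the spectral projection of $\Sigma$ for $(\kappa,\infty)$. Since $\Pi\le\Sigma/\kappa$,
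\[
\Pi\hat\Sigma\Pi\le(1+\|\hat\Sigma-\Sigma\|/\kappa)\,\Sigma .
\]
Let $\vartheta_j$ be independent standard normal variables, independent of the $\xi_j$. By Anderson's inequality, the expected norm of a centred Gaussian element increases with its covariance. We use symmetry and Jensen's inequality, and then Anderson's inequality conditionally on the $\xi_j$, to get
\[
\E\|\Pi\xi\|_\infty\le\sqrt{\pi/2}\,\E\Bigl\|\sum_j\vartheta_j\Pi\xi_j\Bigr\|_\infty\le\sqrt\pi\,\E\|Z\|_\infty .
\]

Put $\eta_j=(I-\Pi)\xi_j$ and $\eta=\sum_j\eta_j$. The covariance of $\eta$ is at most $\Sigma$ and at most $\kappa I$. In particular $v:=\sup_t\E\|\eta(t)\|^2\le C(\E\|Z\|_\infty)^2$. Let $\ell f$ be either $f(t)$ or $f'(t)$. These maps $\mathcal H\to\Hs$ are uniformly bounded, so $\E\langle h,\ell\eta\rangle^2\le C\kappa\|h\|^2$ for $h\in\Hs$. Separating the diagonal and off-diagonal terms gives
\[
\operatorname{Var}\langle\eta(t),\ell\eta\rangle\le C\kappa^2+C\sum_{i\ne j}\E\langle\eta_i(t),\ell\eta_j\rangle^2\le C(\kappa^2+\kappa v).
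\]
Thus $q(t)=\|\eta(t)\|^2-\E\|\eta(t)\|^2$ satisfies
\[
\E\sup_t|q(t)|\le\E|q(0)|+\int_0^1\E|q'(t)|\dd t\le C(\kappa+v).
\]
Hence $\E\|\eta\|_\infty^2\le C(\kappa+v)$.
\end{proof}

For $0<\delta<1$ let $\mathcal I_\delta f(t)=\delta^{-1}\int_t^{t+\delta}f(u)\dd u$.

\begin{prp}\label{prp:tight}
Under \textup{(A)}, \textup{(B)} and \textup{(C)},
\[
\limsup_{n\to\infty}\E\|U_n-\mathcal I_\delta U_n\|_\infty\le C\,\E\|U-\mathcal I_\delta U\|_\infty ,
\]
with $C$ independent of $\delta$.
\end{prp}

\begin{proof}
We shall smooth the contribution of each innovation on a scale that depends on its size. Multiplying the $\varepsilon_j$ by independent random signs changes neither the hypotheses nor the law of $U$. By the symmetrization inequality, it reduces the left side by a factor of at most $2$. So we may assume that $\varepsilon$ is symmetric.

For a random function $h:\mathbb R\to\Hs$ determined by $\varepsilon$, let $h_j$ be the copy determined by $\varepsilon_j$, and put
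\[
\Xi[h](t)=\sum_j\sqrt n\int_{(j-1)/n}^{j/n}h_j(t-u)\dd u,\qquad0\le t\le2 .
\]
All functions $h$ below are odd in $\varepsilon$ and vanish outside $[0,2]$. So only indices $|j|\le2n$ contribute, and the terms are independent and symmetric. The $j$th term is bounded by $n^{-1/2}\sup\|h_j\|$, and $\E\|\Xi[h](t)\|^2\le\int\E\|h(x)\|^2\dd x$. We have $U_n=\Xi[F]$ for $F=f_n\one_{(0,1]}\varepsilon$.

\emph{Smoothing.} Write $\rho=\rho_n$ and $G=g_1\varepsilon$. The function $G$ is continuous on $(0,\infty)$ because $g(1)=0$. The definition of $\rho$ and \eqref{eq:double} give
\[
\|G(x)\|\le\sqrt n\rho\max\bigl(1,(nx)^{-1/2}\bigr)\quad(x>0),\qquad
\|G'(x)\|\le C\sqrt n\rho/x\quad(x\ge1/n,\ x\ne1).
\]
Fix a smooth probability density $\phi$ supported in $[0,1]$. For $1/n\le c\le1$ put $\phi_c=c^{-1}\phi(\cdot/c)$ and $G_c=\phi_c*G$. The integral of $\|G\|$ over an interval of length $c$ is at most $3c\sqrt n\rho$. With \eqref{eq:fg} this yields
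\begin{equation}\label{eq:sm1}
\|F(x)\|\le C\sqrt n\rho,\qquad\|G_c^{(i)}(x)\|\le C\sqrt n\rho\,c^{-i}\quad(i=0,1,2),
\end{equation}
\begin{equation}\label{eq:sm2}
\|F(x)-G_c(x)\|\le C\sqrt n\rho\min(1,c/x)\qquad(x>0).
\end{equation}
For $x\le2c$, \eqref{eq:sm2} follows from \eqref{eq:sm1}. For $x>2c$, it follows from \eqref{eq:fg} and the bound on $G'$.

\emph{Decomposition.} Fix an integer $r\ge1$, and let $n$ be so large that $k_n=\lfloor\frac15\log_2n\rfloor>r$. Put
\[
\Delta_k=\{2^{-k-1}<\rho\le2^{-k}\}\quad(r\le k<k_n),\qquad\Delta_{k_n}=\{\rho\le2^{-k_n}\}.
\]
By Lemma~\ref{lem:tail}(c),
\begin{equation}\label{eq:class}
nP(\Delta_k)\le Ck4^k\quad(k<k_n),\qquad n\E[\rho^2;\Delta_k]\le Ck^2\quad(k\le k_n).
\end{equation}
For $k=k_n$ we used the bound $1+\int_{n^{-1/2}}^12\lambda\,nP(\rho>\lambda)\dd\lambda\le C\log^2n$. Let $a_k=2^{-k/8}$ and $b_k=2^{-5k}$, so that $1/n\le b_k\le a_k\le1$. With sums over $r\le k\le k_n$,
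\[
F=F\one\{\rho>2^{-r}\}+\sum_k(F-G_{b_k})\one_{\Delta_k}+\sum_k(G_{b_k}-G_{a_k})\one_{\Delta_k}+\sum_kG_{a_k}\one_{\Delta_k}.
\]
We estimate the four terms in turn. The constants do not depend on $n$, $r$, $k$ or $\delta$.

\emph{First term.} By \eqref{eq:sm1} and Lemma~\ref{lem:tail}(a), its contribution has expected supremum at most $Cn\E[\rho;\rho>2^{-r}]$, which tends to $0$.

\emph{Second term.} Say that $j$ is of class $k$ if $|j|\le2n$ and the $j$th copy of $\Delta_k$ occurs. Let $\nu_k$ be the largest number of such indices in an interval of length $nb_k$. Then $\nu_{k_n}\le33$, since $nb_{k_n}<32$. For $k<k_n$, the number $\nu_k-1$ is at most the number of pairs of class $k$ at distance at most $nb_k$. So
\[
\E\nu_k\le1+Cn^2b_kP(\Delta_k)^2\le1+Ck^22^{-k}\le C .
\]
By \eqref{eq:sm2}, an index $j$ of class $k$ contributes at most $C2^{-k}(1+|t-j/n|/b_k)^{-1}$ at time $t$. Summing over intervals of length $nb_k$ gives
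\[
\sup_t\bigl\|\Xi[(F-G_{b_k})\one_{\Delta_k}](t)\bigr\|\le Ck2^{-k}\nu_k .
\]

\emph{Third term.} Let $\chi_k=\Xi[(G_{b_k}-G_{a_k})\one_{\Delta_k}]$. If $S$ is a sum of independent centred terms with norms at most $b$, then $(\E\|S\|^p)^{1/p}\le C_p(\E\|S\|+b)$ \cite[Theorem~6.20]{LT}. Take $p=100$. From \eqref{eq:sm1}--\eqref{eq:class} we obtain
\[
(\E\|\chi_k(t)\|^p)^{1/p}\le C(k\sqrt{a_k}+2^{-k})\le Ck2^{-k/16},\qquad
(\E\|\chi_k'(t)\|^p)^{1/p}\le Ck2^{5k}.
\]
By H\"older's inequality,
\[
\E\sup_t\|\chi_k(t)\|^p\le\int_0^2\E\bigl(\|\chi_k\|^p+p\|\chi_k\|^{p-1}\|\chi_k'\|\bigr)\dd t\le Ck^p2^{5k-99k/16}\le Ck^p2^{-k}.
\]
So $\E\sup_t\|\chi_k(t)\|\le Ck2^{-k/100}$.

\emph{Fourth term.} Let $\chi=\Xi[\sum_kG_{a_k}\one_{\Delta_k}]$. For $\Phi(f)=\sum_i\langle f(t_i),h_i\rangle$ put $\theta(x)=\sum_i\langle G(t_i+x),h_i\rangle$. The events $\Delta_k$ are disjoint. Jensen's inequality on each interval $((j-1)/n,j/n]$, followed by Young's inequality, gives
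\[
\E\Phi(\chi)^2\le\sum_k\E\Bigl[\int(\phi_{a_k}*\theta)^2\dd x;\Delta_k\Bigr]\le\E\int\theta^2\dd x=\E\Phi(U)^2 .
\]
By Riemann sums, the same domination holds for $\chi-\mathcal I_\delta\chi$ and $U-\mathcal I_\delta U$. Apply Lemma~\ref{lem:gauss} to these two processes. By \eqref{eq:sm1} and \eqref{eq:class},
\[
\kappa^2\le Cn\sum_ka_k^{-8}\E[\rho^4;\Delta_k]\le C\sum_{k\ge r}k^22^{-k}.
\]

Adding the four bounds, we get the asserted inequality up to a term that tends to zero as $r\to\infty$.
\end{proof}

By (C) and the integrability of Gaussian norms, $\E\|U-\mathcal I_\delta U\|_\infty\to0$ as $\delta\to0$. For fixed $\delta$, the derivative $\delta^{-1}[U_n(t+\delta)-U_n(t)]$ of $\mathcal I_\delta U_n$ has uniformly bounded second moments, by \eqref{eq:iso} and \eqref{eq:L2}. Hence $U_n$ is asymptotically equicontinuous in probability. The same holds for $R_n$ by \eqref{eq:R} and for $L_nW_n$ by Lemma~\ref{lem:donsker}. In view of \eqref{eq:dec} and the convergence of the finite-dimensional distributions, conditions (A), (B) and (C) are sufficient.

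\subsubsection*{Necessity}

Suppose that $n^{-H}\zeta_n$ converges in distribution. Let $\tilde\varepsilon_j=\varepsilon_j-\varepsilon_j'$, where $\{\varepsilon_j'\}$ is an independent copy of $\{\varepsilon_j\}$. The corresponding sequence $n^{-H}\tilde\zeta_n$ is tight.

\emph{Step 1: condition \textup{(A)}.} Let $\omega_h$ be the modulus of continuity, $0<h<1/2$. For $1\le j\le n/2$, the contribution of $\tilde\varepsilon_j$ to $n^{-H}\tilde\zeta_n$ has modulus at least $\max_{m\le hn}\|n^{-H}A_m\tilde\varepsilon_j\|$. L\'evy's inequality for the largest of independent symmetric summands \cite[Proposition~2.3]{LT} gives
\[
P\Bigl(\max_{1\le j\le n/2}\,\max_{m\le hn}\|n^{-H}A_m\tilde\varepsilon_j\|>\delta\Bigr)\le2P\bigl(\omega_h(n^{-H}\tilde\zeta_n)>\delta\bigr).
\]
By tightness and independence, $\limsup_nnP(\max_{m\le hn}\|n^{-H}A_m\tilde\varepsilon\|>\delta)$ tends to $0$ as $h\to0$. For $hn<m\le n$ we have $\|n^{-K}(A_m-A_{\lfloor hn\rfloor})\|\le C_h$. As $\E\|\tilde\varepsilon\|^2<\infty$, it follows that
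\[
nP\bigl(\max_{m\le n}\|n^{-K}A_m\tilde\varepsilon\|>\delta\sqrt n\bigr)\to0\qquad\text{for every }\delta>0 .
\]
For a large fixed $m_0$, \eqref{eq:fg} gives $\|g(x)v\|\le2\|f_n(x)v\|+\|v\|$ on $[m_0/n,1]$. With \eqref{eq:double}, this yields
\[
N_n(v)\le C\bigl(\|v\|+\max_{m\le n}\|n^{-K}A_mv\|\bigr).
\]
So $\tilde\varepsilon$ satisfies (A). By Jensen's inequality and Lemma~\ref{lem:tail}(a) applied to $\tilde\varepsilon$, we have $\E M_n\le\E N_n(\tilde\varepsilon)=o(\sqrt n)$. Therefore $P(M_n>2\delta\sqrt n)\le2P(N_n(\tilde\varepsilon)>\delta\sqrt n)$ for large $n$, and $\varepsilon$ satisfies (A).

\emph{Step 2: $[g_1]<\infty$.} Let $S'$ be a subsum of a sum $S$ of independent symmetric terms. Then $S'$ is the average of two copies of $S$, so $P(S'\notin\mathcal K)\le2P(S\notin\mathcal K)$ for every compact convex set $\mathcal K$. Applied to $n^{-H}\tilde\zeta_n(1)$, this shows that the sums
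\[
n^{-1/2}\sum_{hn<i\le n}\bigl(L_n+f_n(i/n)\bigr)\tilde\varepsilon_i,\qquad n\ge1,\quad0<h<1,
\]
form a tight family. By Lemma~\ref{lem:kernel}(b) and the central limit theorem, $S_{n,h}=n^{-1/2}\sum_{hn<i\le n}f_n(i/n)\tilde\varepsilon_i$ converges in distribution to $\sqrt2\int_h^1g\dd W$.

Taking $h=1/2$, we see that $n^{-1/2}\sum_{n/2<i\le n}L_n\tilde\varepsilon_i$ is tight. Hence the sums $n^{-1/2}\sum_{i=1}^nL_n\tilde\varepsilon_i$ and all their subsums form a tight family, and so do the $S_{n,h}$. The Gaussian elements $\int_h^1g\dd W$ are thus bounded in probability, and hence in mean square. This proves that $[g_1]<\infty$.

\emph{Step 3: compactness of $\{\Theta_n\}$.} Let $\eta_i$ and $\eta_i'$ be the copies of $n^{-1/2}(L_n\varepsilon,\varepsilon)\one_{\Omega_n}$ determined by $\varepsilon_i$ and $\varepsilon_i'$. Put $T_n=\sum_{i=1}^n(\eta_i-\eta_i')$. By Step~2 and $nP(\Omega_n^c)\to0$, the sequence $T_n$ is tight. Its summands are symmetric and uniformly bounded. Expanding the fourth power gives $\E\|T_n\|^4\le3v_n^2+Cv_n$, where $v_n=\E\|T_n\|^2$.

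Tightness and the Paley--Zygmund inequality now force $v_n$ to be bounded, so $\|T_n\|^2$ is uniformly integrable. By the theorems of Prokhorov and Skorokhod, every subsequence of $T_n$ has a further subsequence with copies that converge in mean square. So the covariances of $T_n$ are relatively compact in trace norm. By Lemma~\ref{lem:tail}(a) they equal $2\Theta_n+o(1)$.

\emph{Step 4: conditions \textup{(C)} and \textup{(B)}.} Let $\Theta$ be a limit point of $\Theta_n$, and let $(B,W)$ be the corresponding Wiener process. By Lemma~\ref{lem:donsker} and Proposition~\ref{prp:fdd}, the limit of $n^{-H}\zeta_n$ has the finite-dimensional distributions of $\xi=B+J$. Therefore $J$ has a continuous version on $[0,1]$. Since $U$ is stationary, (C) holds.

It remains to show that the law of $\xi$ determines $\Theta$. The laws of $W$ and $J$ are fixed. Let $\Gamma=\E[W(1)\otimes B(1)]$. For $0<s<1/2$, the increment $B(1)-B(1-s)$ is independent of $\xi(s)$, so
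\[
\E[(\xi(1)-\xi(1-s))\otimes\xi(s)]=\E[(J(1)-J(1-s))\otimes J(s)]+\Bigl(\int_0^s\!\!\int_{1-s}^1(t-u)^{-D}\dd t\dd u\Bigr)\Gamma .
\]
The double integral is $s^2(I+O(s))$, which is invertible for small $s$. So $\Gamma$ is determined, and with it $\E[J(1)\otimes B(1)]=\int_0^1g(x)\Gamma\dd x$. The covariance of $\xi(1)$ then determines that of $B(1)$. Thus $\Theta_n$ has only one limit point and converges. Lemma~\ref{lem:zeta} gives (B). \qed

\subsection{Proof of Theorem~\ref{thm:bdd}, its corollary and Theorem~\ref{thm:all}}

\begin{proof}[Proof of Theorem~\ref{thm:bdd}]
Assume (ii). Then $V_y=Y-y^{-K}Y$, so $M_n\le C\|Y\|$ and $\hat V_n\to Y$ in mean square. This gives (A) and (B). The spectrum of $D$ lies in $\{\re z\le1\}$, so (C) holds as well. Since $Y=\lim V(n)\varepsilon$ in mean square, also $\mathsf v=\lim V(n)\mathsf w$, and hence $\mathsf z=0$.

Assume (i), so that (A), (B) and (C) hold. The Gaussian regression $\mathsf y=\E[\mathsf v\mid\mathsf w]$ is a mean square limit of elements $T_i\mathsf w$ with bounded operators $T_i$. Put $Y=\lim T_i\varepsilon$. Then $(Y,\varepsilon)$ has the covariance of $(\mathsf y,\mathsf w)$, so $KY=\varepsilon$ by Proposition~\ref{prp:G}. Consequently $V_n=Y-n^{-K}Y$ has norm at most $C\|Y\|$, and (B) holds with $V_n$ in place of $\hat V_n$. For $h,h'\in\Hs$ this gives
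\[
\E\langle n^{-K}Y,h\rangle\langle\varepsilon,h'\rangle\to\E\langle\mathsf y-\mathsf v,h\rangle\langle\mathsf w,h'\rangle=0 .
\]
The variables $\langle n^{-K}Y,h\rangle=\langle Y,(n^{-K})^*h\rangle$ lie in the closed span of the $\langle\varepsilon,h'\rangle$. They are relatively compact in $L_2(P)$, because $h\mapsto\langle Y,h\rangle$ is a Hilbert--Schmidt map. So they tend to $0$ in $L_2(P)$. Thus every coordinate of $V_n$ converges to that of $Y$. The trace norm convergence in (B) controls the remaining coordinates uniformly in $n$, so $V_n\to Y$ in mean square. This is (ii).
\end{proof}

\begin{proof}[Proof of the corollary]
If convergence holds, then $n^{-K}\varepsilon=\varepsilon-KV_n$ is bounded in probability, by (A) and (B). This forces $\varepsilon$ to vanish on $\{\re d>1\}$ almost surely. So in both directions we may restrict $\mu$ to $\{\re d\le1\}$, where Theorem~\ref{thm:bdd} applies. There $\E\|n^{-K}Y\|^2\to\int_{\{\re d=1\}}\E|Y|^2\dd\mu$ for every square-integrable $Y$. Hence (ii) is equivalent to the stated condition.
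\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
For $s\in\mathbb S$, let the measure $m_{n,s}$ give mass $k^{-d(s)}/\sum_{i\le n}i^{-d(s)}$ to the point $(k-1)/n$, $k\ge1$. Then
\[
\frac{\zeta_n(s,t)}{w_n(s)}=\int[W_n(s,t-x)-W_n(s,-x)]\,m_{n,s}(\mathrm dx).
\]
Fix an integer $T\ge1$ and split the integral into the parts $k>Tn$ and $k\le Tn$. Since $w_n\ge n^{3/2-d}$, the time derivative of the first part has, for each $s$, second moment
\[
\frac{n^2\sigma^2}{w_n^2}\sum_{k>Tn}k^{-2d}\le\frac{\sigma^2T^{1-2d}}{2d-1}.
\]
By \eqref{eq:existd}, the norm of this part in $L_2(\mu;C[0,1])$ tends to $0$ in mean square as $T\to\infty$, uniformly in $n$.

In the second part the total mass is at most $T$. Doob's inequality, applied for each $s$, bounds its expected squared norm by $C_T\E\|\varepsilon\|^2$. Let $\{e_i\}$ be an orthonormal basis of $L_2(\mu)$. By linearity, we may replace $\varepsilon$ in this part by its projection on $e_1,\dots,e_q$, with an error that vanishes as $q\to\infty$, uniformly in $n$.

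By Donsker's theorem in $\mathbb R^q$ and Skorokhod's representation, we may suppose that the projected walk converges uniformly on $[-T,1]$ almost surely. For each $s$, the part $k\le Tn$ of $m_{n,s}$ converges weakly to the measure with distribution function $x^{\alpha(s)}$, $0<x\le T$. This measure is the unit mass at $0$ if $d(s)\ge1$. So the integrals converge uniformly in $t$ for each $s$. They are dominated by a random multiple of $\sum_{i\le q}|e_i(s)|$, and hence converge in $L_2(\mu;C[0,1])$.

The limit is given by the formula for $\mathcal G^*$, with $x_+^\alpha$ replaced by $\min(x,T)_+^\alpha$ and $W$ replaced by its projection. For each $t$ it tends to $\mathcal G^*(t)$ in mean square as $q\to\infty$ and then $T\to\infty$. The uniform error bounds and the completeness of the Prokhorov metric finish the proof.
\end{proof}

\subsection{Examples}

No condition of Theorem~\ref{thm:main} follows from the other two. For (B), take $\Hs=\mathbb C$, $D=1+\mathrm i$ and $\varepsilon\ne0$. Then (A) and (C) hold, but convergence fails by the corollary. Examples~\ref{ex:A} and~\ref{ex:C} deal with (A) and (C). In all the examples $\varepsilon=KY$, so that $V_y=Y-y^{-K}Y$.

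\begin{example}[Finite-dimensional convergence without tightness]\label{ex:A}
Let $\alpha_i=4^{-i}$ and
\[
\Hs=\bigoplus_{i\ge1}\mathbb R^2,\qquad K=\bigoplus_{i\ge1}\begin{pmatrix}\alpha_i&-1\\0&\alpha_i\end{pmatrix}.
\]
The spectrum of $D$ lies in $[3/4,1]$, so \eqref{eq:exist} and (C) hold. The vector $e_i=(0,1)$ of the $i$th block satisfies $e^{-\tau K}e_i=e^{-\alpha_i\tau}(\tau,1)$. Choose integers $n_m$, $m\ge0$, with $\log n_m\ge4^{2^{m+1}}$. For $2^m\le i<2^{m+1}$, let $Y$ take each of the values $\pm\alpha_i\sqrt{n_m}\,e_i$ with probability $2^{-m-1}/n_m$, and let $Y=0$ otherwise. Then
\[
\E\|e^{-\tau K}Y\|^2=\sum_m2^{-m}\sum_{2^m\le i<2^{m+1}}\alpha_i^2(1+\tau^2)e^{-2\alpha_i\tau}\to0\qquad(\tau\to\infty),
\]
because the inner sums are uniformly bounded and each tends to $0$. So $V_n$ and $L_n\varepsilon$ converge to $Y$ in mean square. Hence (B) holds, and the finite-dimensional distributions converge by Proposition~\ref{prp:fdd}. However, taking $\tau=1/\alpha_i$ shows that $M_{n_m}\ge(e^{-1}-\frac14)\sqrt{n_m}$ with probability at least $1/n_m$. So (A) fails.
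\end{example}

In the next two examples, $\Hs$ is the space of entire functions that are real on $\mathbb R$ and satisfy
\[
\|f\|^2=\sum_{m\ge0}20^{-2m}f^{(m)}(0)^2<\infty .
\]
The operator $Kf=-f'$ is bounded, and $e^{-\tau K}f=f(\cdot+\tau)$. Condition \eqref{eq:exist} holds whenever $\E\|Y(\cdot+\tau)\|^2$ is bounded for $\tau\le0$.

\begin{example}[The Wiener component occurs]
We use an invariant Gaussian measure, as in linear dynamics~\cite{BG}. Let $Y$ be the stationary Gaussian process with covariance $\operatorname{sinc}\tau=(\sin\tau)/\tau$. Since $\E Y^{(m)}(0)^2\le1$, it is a Gaussian element of $\Hs$. Stationarity and \eqref{eq:double} give $\E M_n^4\le C\log(2n)$, so (A) holds. By the Riemann--Lebesgue lemma, $(Y,n^{-K}Y)$ converges in distribution to a pair of independent copies of $Y$. Its fourth moments are bounded, so (B) holds, and (C) follows from Proposition~\ref{prp:C}. The derivative $Y'$ determines $Y$ by the ergodic theorem, so $\mathsf z$ has the law of $Y$. The stationary process $\psi(D)\mathsf z$ has spectral density $\frac12|\psi(1+\mathrm i\theta)|^2$ on $[-1,1]$, and is not zero.
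\end{example}

\begin{example}[Failure of (C)]\label{ex:C}
For integers $m\ge1$ put $h_m(z)=e^m\operatorname{sinc}(5(z/m-1))^m$. From $|\operatorname{sinc}z|\le2e^{|\operatorname{Im}z|}/(1+|z|)$ we get
\[
|h_m(z+\tau)|\le(2e)^m(1+5|\tau/m-1|)^{-m}e^{10|z|},\qquad\tau\in\mathbb R .
\]
By Cauchy's estimates, $\|h_m(\cdot+\tau)\|\le C(2e)^m(1+5|\tau/m-1|)^{-m}$. So this norm is at most $C$ for $\tau\le0$, and it tends to $0$ as $\tau\to\infty$. At $\tau=m$ it is at least $e^m$. Let $\beta_m$ be its supremum, and choose $\tau_m>0$ beyond which it is at most $1$.

Let $(m_k)$ be the nondecreasing sequence in which $m$ appears $\lceil m2^{-m}\beta_m^2\rceil$ times. Let $Y$ take each of the values $\pm t_kh_{m_k}/\beta_{m_k}$ with probability $1/(2m_kt_k^2)$, and let $Y=0$ otherwise. Choose $t_{k+1}\ge2t_k$, all so large that the values with $m_k=m$ have total probability at most $2^{-m}e^{-\tau_m}$. Then
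\[
\E\|Y(\cdot+\tau)\|^2=\sum_mc_m\|h_m(\cdot+\tau)\|^2,\qquad2^{-m}\le c_m\le2^{1-m}.
\]
This is bounded for $\tau\le0$ and is at least $2^{-m}e^{2m}$ at $\tau=m$. So \eqref{eq:exist} holds, while \eqref{eq:double} shows that $[g_1]=\infty$.

On the other hand,
\[
\lambda^2P\bigl(\sup_\tau\|Y(\cdot+\tau)\|>\lambda\bigr)=\sum_{k:\,t_k>\lambda}\frac{\lambda^2}{m_kt_k^2}\to0\qquad(\lambda\to\infty),
\]
which gives (A). Finally, the values with $m_k=m$ contribute at most $2^{1-m}$ to $\E\min(\|Y(\cdot+\tau)\|^2,e^\tau)$, and their contribution tends to $0$ as $\tau\to\infty$. Hence $\hat V_n\to Y$ in mean square, which gives (B).
\end{example}

\end{document}
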